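\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\hZp}{\widehat{\mathbb{Z}}^d_{\mathrm{prim}}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{M}_{m\times n}(\R)}
\DeclareMathOperator{\Err}{Error}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

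\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Joint equidistribution of approximates]{A short proof of the counting and joint equidistribution of approximates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Ghosh counted the multiplicative $\e$-approximates of almost every real matrix under simultaneous constraints on their error, direction, congruence class and associated lattice. We give a short proof of their theorem in full generality. It uses no cross-section, no effective equidistribution and no earlier metric counting theorem. Their place is taken by an elementary count of pairs of lattice points in boxes and one integration by parts. Apart from textbook measure theory and ergodic theory, the inputs are Siegel's mean value theorem, Mahler's criterion and Moore's ergodicity theorem.
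\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha,\beta$ be real numbers, and look at the primitive integer solutions of
\[
0<q\,|q\alpha+p_1|\,|q\beta+p_2|\le\e,\qquad |q\alpha+p_1|,\ |q\beta+p_2|\le\tfrac12 .
\]
Each solution comes with several pieces of data: the value of the product, the signs of the factors, the residues of $(p_1,p_2,q)$, and the shape of a lattice which records the sizes of the factors. Aggarwal and Ghosh \cite{AG} proved that for almost every $(\alpha,\beta)$ these data are jointly equidistributed. They did so for matrices of every size, extending a theorem of Shapira and Weiss \cite{SW} on simultaneous approximation. The purpose of this paper is to prove their results by a much shorter route. We first recall their setting.

\subsection*{$\e$-approximation}

Fix positive integers $m_1,\dots,m_k$ and $n_1,\dots,n_r$, with sums $m$ and $n$. Put
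\[
d=m+n,\qquad D=k+r-1,\qquad (d_1,\dots,d_{k+r})=(m_1,\dots,m_k,n_1,\dots,n_r).
\]
A vector $w\in\R^d$ has coordinates $w_1,\dots,w_d$ and blocks $w^{(i)}\in\R^{d_i}$. Choose a norm on each of the $k+r$ blocks, give $\R^m$ and $\R^n$ the maximum of their block norms, and abbreviate
\[
[w]_i=\|w^{(i)}\|^{d_i}.
\]
For $\theta\in\Mat$ let
\[
u(\theta)=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix},\qquad \Lambda_\theta=u(\theta)\Z^d .
\]
Fix $\e,\eta_1,\dots,\eta_k>0$. A primitive vector $(p,q)\in\Z^m\times\Z^n$ is an \emph{$\e$-approximate} of $\theta$ if $v=(p+\theta q,q)\in\Lambda_\theta$ satisfies
\begin{equation}\label{eq:approx}
\|v^{(i)}\|\le\eta_i\quad(i\le k),\qquad \prod_{i\le k}[v]_i\ \prod_{i>k}\max\{1,[v]_i\}\le\e .
\end{equation}

\subsection*{The data attached to an approximate}

The error and the direction of $w\in\R^d$ are
\[
\Err(w)=\prod_{i=1}^{k+r}[w]_i,\qquad
\Proj(w)=\Big(\frac{w^{(i)}}{\|w^{(i)}\|}\Big)_{i}\in\prod_{i=1}^{k+r}\Sph^{d_i},
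\]
where $\Sph^{d_i}$ is the unit sphere of the $i$-th block. All residues of $(p,q)$ are recorded by its image in $\hZp$, the closure of the primitive integer vectors in $\hZ^d$.

To describe the lattice, fix $1\le j\le d$ and let $\E_d^j$ be the space of unimodular lattices having $\bfe_j$ as a primitive vector. For $\xi\in\R^d$ with $\xi_j\ne0$ and for $\gamma>0$, let $A_j(\xi,\gamma)$ be the matrix of determinant $\gamma$ that sends $\xi$ to $\operatorname{sgn}(\xi_j)\bfe_j$ and multiplies all $\bfe_i$, $i\ne j$, by a common positive scalar. If $\Err(w)>0$ and $w_j\neq0$, put
\begin{equation}\label{eq:gw}
g_w=A_j\big(\Proj(w),\Err(w)\big)\diag\big(\|w^{(i)}\|^{-1}I_{d_i}\big).
\end{equation}
Then $g_w\in\SL_d(\R)$ and $g_ww=\pm\bfe_j$. The full data of an $\e$-approximate, with $v=(p+\theta q,q)$, is
\[
\Theta_j(\theta,p,q)=\big(g_v\Lambda_\theta,\ \Proj(v),\ \Err(v),\ (p,q)\big),
\]
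a point of
\[
\ZZ_j=\E_d^j\times\prod_{i=1}^{k+r}\Sph^{d_i}\times[0,\e]\times\hZp .
\]
We call the approximate \emph{exceptional} if $\Err(v)=0$ or $v_j=0$. In that case $\Theta_j$ is undefined, and the approximate is omitted from all sums.

\subsection{Natural measures}

Let $m_{\E_d^j}$ be the unique probability measure on $\E_d^j$ invariant under the stabiliser of $\bfe_j$ in $\SL_d(\R)$. Let $\mu^{(\Sph^{d_i})}$ be the image of Lebesgue measure on the unit ball under radial projection. Let $m_{\hZp}$ be the $\SL_d(\hZ)$-invariant probability measure on $\hZp$. Put
\[
\tmu^j=m_{\E_d^j}\times\prod_{i=1}^{k+r}\mu^{(\Sph^{d_i})}\times\mathrm{Leb}|_{[0,\e]}\times m_{\hZp},
\]
and let $\mu^j$ be its normalisation to mass one. Finally, put
\[
\kappa=\frac{c_{k+r-1}(n_1,\dots,n_r)}{(k+r-1)!}
=\frac1{D!}\sum_{x\in\{0,1\}^r}(-1)^{r-(x_1+\dots+x_r)}(n_1x_1+\dots+n_rx_r)^D .
\]

\subsection*{Main theorems}

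The following three statements are due to Aggarwal and Ghosh \cite{AG}. The second is the central one.

\begin{thm}\label{thm:equi}
For almost every $\theta$, if the $\e$-approximates $(p_l,q_l)$ of $\theta$ are listed by increasing $\|q_l\|$, then the sequence $\Theta_j(\theta,p_l,q_l)$ equidistributes in $\ZZ_j$ with respect to $\mu^j$.
\end{thm}

\begin{thm}\label{thm:main}
For almost every $\theta$, the number of exceptional $\e$-approximates with $\|q\|\le e^T$ is $o(T^D)$. Moreover, for every bounded Borel function $F$ on $\ZZ_j$ which is continuous $\tmu^j$-almost everywhere,
\begin{equation}\label{eq:main}
\lim_{T\to\infty}\frac1{T^{D}}\sum_{\|q\|\le e^T}F\big(\Theta_j(\theta,p,q)\big)=\frac{\kappa}{\zeta(d)}\,\tmu^j(F),
\end{equation}
the sum being over $\e$-approximates. In particular, if $A\subset\ZZ_j$ and $\tmu^j(\partial A)=0$, the number of $\e$-approximates with $\|q\|\le e^T$ and $\Theta_j(\theta,p,q)\in A$ is
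\[
\Big(\frac{c_{k+r-1}(n_1,\dots,n_r)}{(k+r-1)!\,\zeta(d)}\,\tmu^j(A)+o(1)\Big)T^{k+r-1}.
\]
\end{thm}

\begin{thm}\label{thm:visits}
Let $k=r=1$ and let $s\ge0$ be an integer. Let $A\subset\ZZ_j$ be a Borel set with $\tmu^j(\partial A)=0<\tmu^j(A)$, on which the $j$-th coordinate of the direction is non-negative. There is a probability measure $\nu^{A,s}$ on $\R^m$ with the following property. For almost every $\theta$, if the $\e$-approximates with $\Theta_j(\theta,p_l,q_l)\in A$ are listed by decreasing $\|p_l+\theta q_l\|$, then $\|q_{l+s}\|^{n/m}(p_l+\theta q_l)$ equidistributes with respect to $\nu^{A,s}$.
\end{thm}

\begin{rem}
In Theorems \ref{thm:equi} and \ref{thm:main}, our set of full measure depends only on the block sizes. It works simultaneously for all $j$, $\e$, $\eta_i$, norms and test functions.
\end{rem}

\subsection{Key ingredients}

We average along the orbit of $\Lambda_\theta$ under a $D$-dimensional diagonal group. The proof has three steps.
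\begin{enumerate}
\item For almost every $\theta$, the average number of lattice points in a fixed cube tends to the volume of the cube. This is an elementary second moment estimate.
\item Applied to small cubes, (1) prevents escape of mass. An integration by parts shows that limit measures of the orbit are invariant under all $u(\theta)$, and this forces them to be Haar measure.
\item Applied to large cubes, (1) extends the equidistribution in (2) to sums over lattice vectors of arbitrary bounded, almost everywhere continuous weights. The left side of \eqref{eq:main} is essentially an orbit average of such a sum.
\end{enumerate}
Thus a single estimate gives both non-divergence and uniform integrability, and no rate of mixing is needed. A cross-section is not needed either, because we keep the approximating vector as a mark on the lattice. Two vectors reaching a given position at the same time are then just two terms of a sum.

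\subsection{Structure of the paper}

Section \ref{sec:prior} discusses earlier work and Section \ref{sec:notation} fixes notation. Sections \ref{sec:boxes}, \ref{sec:generic} and \ref{sec:marked} carry out the three steps. Theorems \ref{thm:equi} and \ref{thm:main} are proved in Section \ref{sec:proof}. Section \ref{sec:visits} is needed only for Theorem \ref{thm:visits}. The appendix computes a volume.

\section{A Diophantine corollary and prior work}\label{sec:prior}

For the opening example, Theorem \ref{thm:main} gives the following.

\begin{cor}
For almost every $(\alpha,\beta)$, the number of primitive solutions with $q\le e^T$ lying in a given primitive residue class modulo $N$ is asymptotic to
\[
\frac{2\e\,T^2}{\zeta(3)\,N^3\prod_{\ell\mid N,\ \ell\text{ prime}}(1-\ell^{-3})}.
\]
\end{cor}

\subsection{Comparison with the work of Aggarwal and Ghosh}

The proof in \cite{AG} builds a cross-section for a higher rank diagonal action, computes its measure, establishes its regularity and lifts it to the adeles. Genericity of $\Lambda_\theta$ is deduced there from the effective equidistribution theorems of Kleinbock and Margulis \cite{KM} and of Bj\"orklund and Gorodnik \cite{BG}. This gives a lower bound, which is matched with an upper bound from the counting theorems of Wang and Yu \cite{WY}.

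We use none of these results. We do keep from \cite{AG} the averaging region $J^T$, and the principle that a sharp total count turns a lower bound into an asymptotic. We do not recover their auxiliary error term for orbit averages of smooth functions, which the three theorems above do not require.

For best approximations and one-parameter flows, Aggarwal and Ghosh later replaced cross-sections by Birkhoff sums \cite{AGLevy}, using effective multiple equidistribution. Bj\"orklund, Fregoli and Gorodnik \cite{BFG1,BFG2} study the total multiplicative count for $(m,n)=(2,1)$ in finer regimes, by means of Siegel transforms and correlation estimates. We know of no proof of Theorem \ref{thm:main} other than that of \cite{AG}.

\subsection{Sources of the method}

The techniques used here have well-known precedents.
\begin{itemize}
\item Counting approximates by orbit averages of Siegel transforms appears in \cite{AGT,KSW}.
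\item In Section \ref{sec:boxes}, the truncation of the greatest common divisor is Schmidt's device \cite{Schmidt}. The overlap estimate is of the kind used by Schmidt and by Gallagher \cite{Gallagher}; compare also the moment computations in \cite{BFG2}.
\item Proving that limit measures are almost surely unipotent invariant is an idea of Chaika and Eskin \cite{CE}. It was brought to homogeneous spaces in \cite{Shi,FSU}; see \cite{SY} for a recent use.
\item Lemma \ref{lem:rigid} is a form of Margulis' thickening argument \cite{Margulis}.
\item The measure on marked lattices in Section \ref{sec:marked} underlies Siegel's formula, and is used systematically by Marklof and Str\"ombergsson \cite{MS}.
\end{itemize}
Our contribution is to combine these in such a way that only their simplest forms are needed. Each of these steps is proved below.

\section{Notation}\label{sec:notation}

\subsection{Labelled lattices}

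Let $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$ and $U=\{u(\theta):\theta\in\Mat\}$. Let $K$ be the closure of $\Gamma$ in $\SL_d(\hZ)$. This compact group is transitive on $\hZp$. Embed $\Gamma$ diagonally in $G\times K$, put
\[
X=(G\times K)/\Gamma,
\]
and let $\mu$ be the invariant probability measure on $X$. A point $x=(g,\omega)\Gamma$ determines the lattice $\Lambda(x)=g\Z^d$, and gives each vector $gz$ of it the \emph{label} $\omega z\in\hZ^d$. The action of $G$ moves vectors and preserves their labels, while $K$ changes only the labels. For $x_\theta=(u(\theta),1)\Gamma$ the lattice is $\Lambda_\theta$, and the label of $(p+\theta q,q)$ is $(p,q)$.

Let $K_N\subset K$ and $\Gamma_N\subset\Gamma$ be the kernels of reduction modulo $N$. Since $K=K_N\Gamma$, the quotient $K_N\backslash X$ is $X_N=G/\Gamma_N$. In this quotient $x_\theta$ becomes $u(\theta)\Gamma_N$, and $\mu$ becomes the invariant probability measure $\mu_N$. We regard functions on $X_N$ as functions on $X$. Averaging over $K_N$ shows that $\bigcup_NC_c(X_N)$ is uniformly dense in $C_c(X)$.

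We use three classical theorems.
\begin{itemize}
\item \emph{Siegel} \cite{Siegel}. For a Borel set $W\subset\R^d$, the $\mu_1$-mean number of non-zero lattice vectors in $W$ is $\vol(W)$. The mean number of primitive ones is $\vol(W)/\zeta(d)$.
\item \emph{Mahler} \cite{Mahler}. The unimodular lattices with no non-zero vector in a given neighbourhood of $0$ form a relatively compact subset of $X_1$.
\item \emph{Moore} \cite{Moore}. Every closed non-compact subgroup of $G$ acts ergodically on $(X_N,\mu_N)$.
\end{itemize}

\subsection{The diagonal action}

Let
\[
\fa=\{t\in\R^{k+r}:t_1+\dots+t_k=t_{k+1}+\dots+t_{k+r}\},
\]
with the measure $dt=dt_1\cdots dt_D$, also written $|\cdot|$. For $t\in\fa$, let $a_t\in G$ multiply the $i$-th block by $e^{t_i/d_i}$ if $i\le k$, and by $e^{-t_i/d_i}$ if $i>k$. The vector
\[
t^*=(m_1/m,\dots,m_k/m,\,n_1/n,\dots,n_r/n)\in\fa
\]
has positive coordinates, and $a_{st^*}=\diag(e^{s/m}I_m,e^{-s/n}I_n)$. Put
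\[
J^T=\{t\in\fa:\ t_i\ge0\text{ for all }i,\ \ t_i\le d_iT\text{ for }i>k\},\qquad
\nu_T^\theta=\frac1{|J^T|}\int_{J^T}\delta_{a_tx_\theta}\,dt .
\]
The set $J^T$ is the dilate by $T$ of the convex polytope $J^1$, and $|J^T|=\kappa T^D$ by Appendix \ref{app}. Hence, for every non-zero linear form $\chi$ on $\fa$,
\begin{equation}\label{eq:linear}
\frac1{|J^T|^2}\int_{J^T}\int_{J^T}e^{-|\chi(t-t')|}\,dt\,dt'\ll_\chi\frac1T .
\end{equation}

A function of $u(\theta)\Gamma_N$ has period $N$ in each entry of $\theta$. We write $\Ex$ for its mean over the period torus.

\begin{lem}\label{lem:BC}
Let $\phi$ be a Borel function on $X_N$ which is bounded below, and let $c\in\R$. If $\Ex|\nu_T^\theta(\phi)-c|\ll T^{-1/6}$ for large $T$, then $\nu_T^\theta(\phi)\to c$ for almost every $\theta$.
\end{lem}

\begin{proof}
Adding a constant, assume $\phi\ge0$. The errors are summable along $T_l=l^7$, so convergence holds almost everywhere along this sequence. It extends to all $T$ because $T^D\nu_T^\theta(\phi)$ is non-decreasing in $T$ and $T_{l+1}/T_l\to1$.
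\end{proof}

\section{Counting in boxes}\label{sec:boxes}

For $R>0$, let $S_R(\Lambda)$ be the number of non-zero vectors of $\Lambda$ in the cube $[-R,R]^d$. This section proves the following.

\begin{prop}\label{prop:box}
For each $R>0$ and almost every $\theta$, we have $\nu_T^\theta(S_R)\to(2R)^d$.
\end{prop}

Implied constants in this section depend on $R$ and the block sizes. Let $T$ be large, and put
\[
c=(2R)^d,\qquad M=T^{1/3},\qquad I=\{t\in J^T:t_i\ge M\text{ for all }i\},
\]
so that $|J^T\setminus I|\ll MT^{D-1}$. For $t\in J^T$ write
\[
B_t=a_{-t}[-R,R]^d=\prod_{i=1}^m[-\alpha_i,\alpha_i]\times\prod_{l=1}^n[-\beta_l,\beta_l].
\]
Here $\alpha_i\le R\le\beta_l\le Re^T$. Put $V=\prod_i2\alpha_i$, so that $\prod_l2\beta_l=c/V$. Let $Q$ be the set of non-zero integer points of $\prod_l[-\beta_l,\beta_l]$. The same quantities for a second parameter $t'$ carry primes.

Every $q\in Q$ has a non-zero coordinate. So for each integer $b\ge1$,
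\begin{equation}\label{eq:div}
\#(Q\cap b\Z^n)\le\sum_l\frac{2\beta_l}{b}\prod_{l'\ne l}(2\beta_{l'}+1)\ll\frac1{bV}.
\end{equation}
If $q\ne0$, then $\theta q$ is uniformly distributed modulo $\Z^m$. Hence the mean number of $p\in\Z^m$ with $p+\theta q$ in a given subset of $\R^m$ is the volume of that subset. The vectors with $q=0$ contribute $O(1)$ to $S_R(a_t\Lambda_\theta)$. For $t\in I$ they contribute nothing, since then $\alpha_i\le Re^{-M/d}<\frac12$; also $\beta_l\ge Re^{M/d}$. Therefore
\begin{equation}\label{eq:mean}
\Ex S_R(a_t\Lambda_\theta)\ll1\ \ (t\in J^T),\qquad
\Ex S_R(a_t\Lambda_\theta)=V\,\#Q=c+O(e^{-M/d})\ \ (t\in I).
\end{equation}

\begin{lem}\label{lem:pairs}
Let $t,t'\in I$. The mean number of linearly independent pairs $v\in\Lambda_\theta\cap B_t$, $v'\in\Lambda_\theta\cap B_{t'}$ is at most $c^2+O(T^2e^{-M/d})$.
\end{lem}

\begin{proof}
Write $v=(p+\theta q,q)$ and $v'=(p'+\theta q',q')$. Fix $q\in Q$ and $q'\in Q'$, and let $\rho(q,q')$ be the mean number of pairs $(p,p')$ to be counted. If $q,q'$ are linearly independent, then $(\theta q,\theta q')$ is uniform modulo $\Z^{2m}$, and $\rho(q,q')=VV'$.

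Otherwise $q=bq_0$ and $q'=b'q_0$, with $q_0\in\Z^n\setminus\{0\}$ and coprime integers $b\ge1$, $b'\ne0$. Then $v,v'$ are independent exactly when $y=b'p-bp'$ is non-zero. The pairs with a given $y\in\Z^m$ form a single family $(p,p')+(bz,b'z)$, $z\in\Z^m$. Since $\xi=\theta q_0$ is uniform modulo $\Z^m$, this family contributes
\[
\vol\{\xi\in\R^m:\ |p_i+b\xi_i|\le\alpha_i,\ |p_i'+b'\xi_i|\le\alpha_i'\ \text{ for all }i\}=\prod_{i=1}^m h_i(y_i).
\]
Here $h_i(s)$ is the length of the intersection of two intervals, of radii $\alpha_i/b$ and $\alpha_i'/|b'|$, whose centres are $|s/bb'|$ apart. Put $\sigma_i=2\sqrt{\alpha_i\alpha_i'}$, which is less than $1$. The function $h_i$ is even and non-increasing in $|s|$, with integral $\sigma_i^2$. Thus
\[
\sum_{s\in\Z\setminus\{0\}}h_i(s)\le\sigma_i^2,\qquad
h_i(0)=2\min\Big\{\frac{\alpha_i}b,\frac{\alpha_i'}{|b'|}\Big\}\le\frac{\sigma_i}{\sqrt{|bb'|}} .
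\]
Sort the $y\ne0$ according to which of their coordinates vanish. Those with no zero coordinate contribute at most $\prod_i\sigma_i^2=VV'$. Each remaining class has both a zero and a non-zero coordinate, so it contributes at most $|bb'|^{-1/2}\max_i\sigma_i\prod_i\sigma_i$. Consequently
\[
\rho(q,q')\le VV'+O\big(e^{-M/d}\,|bb'|^{-1/2}\sqrt{VV'}\big).
\]
For given $b,b'$, apply \eqref{eq:div} to both $Q$ and $Q'$ and take the geometric mean. This shows that there are $O\big((|bb'|VV')^{-1/2}\big)$ choices of $q_0$. Also $b,|b'|\le Re^T$. Summing, we get
\[
\sum_{q,q'}\rho(q,q')\le VV'\,\#Q\,\#Q'+O\Big(e^{-M/d}\sum_{1\le b,\,|b'|\le Re^T}\frac1{|bb'|}\Big),
\]
and \eqref{eq:mean} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:box}]
For $t\in I$, let $P_t(\theta)$ count the non-zero $z\in\Z^d$ with $u(\theta)z\in B_t$ and $\gcd(z)\le M$. Put
\[
Z=\frac1{|J^T|}\int_IP_t\,dt\ \le\ \nu_T^\theta(S_R).
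\]
If $z$ is divisible by $b$, then $u(\theta)z/b\in\Lambda_\theta\cap b^{-1}B_t$. By \eqref{eq:div}, the mean number of such $z$ is $O(b^{-m}V/(bV))=O(b^{-2})$. Summing over $b>M$ and using \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:first}
\Ex\big(\nu_T^\theta(S_R)-Z\big)\ll\frac1M+\frac MT\ll T^{-1/3},\qquad \Ex Z=c+O(T^{-1/3}).
\end{equation}

The product $P_tP_{t'}$ counts pairs of vectors, and Lemma \ref{lem:pairs} deals with the independent ones. A dependent pair has the form $(bv,b'v)$ with $1\le b,|b'|\le M$ and $0\ne v\in\Lambda_\theta\cap B_t\cap B_{t'}$. The mean number of such $v$ is at most
\[
\min\{\#Q,\#Q'\}\prod_{i=1}^m2\min\{\alpha_i,\alpha_i'\}
\ll\prod_{i=1}^m\frac{\min\{\alpha_i,\alpha_i'\}}{\sqrt{\alpha_i\alpha_i'}}\le e^{-|t_1-t_1'|/2},
\]
where the last step keeps only the first $m_1$ factors. Hence
\[
\Ex(P_tP_{t'})\le c^2+O\big(T^2e^{-M/d}+M^2e^{-|t_1-t_1'|/2}\big).
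\]
By \eqref{eq:linear}, $\Ex Z^2\le c^2+O(T^{-1/3})$. With \eqref{eq:first} this gives $\Ex(Z-c)^2\ll T^{-1/3}$, and then $\Ex|\nu_T^\theta(S_R)-c|\ll T^{-1/6}$. Lemma \ref{lem:BC} applies.
\end{proof}

\section{Birkhoff genericity}\label{sec:generic}

The goal of this section is the next proposition. Weak convergence always means convergence against bounded continuous functions.

\begin{prop}\label{prop:generic}
For almost every $\theta$, the measures $\nu_T^\theta$ converge weakly to $\mu$.
\end{prop}

We need two lemmas.

\begin{lem}\label{lem:inv}
Fix $N$. For almost every $\theta$, every weak limit point as $T\to\infty$ of the images of $\nu_T^\theta$ in $X_N$ is $U$-invariant.
\end{lem}

\begin{proof}
Choose one entry $\theta_{il}$ of $\theta$, and let $(u_s)$ be the corresponding one-parameter subgroup of $U$. These subgroups generate $U$, so it suffices to treat one of them. We have $a_tu_sa_{-t}=u_{se^{\chi(t)}}$ for a linear form $\chi$ on $\fa$, which is non-zero because $\chi(t^*)>0$.

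For $f\in C_c^\infty(X_N)$ write $\partial f(x)=\frac{d}{ds}f(u_sx)|_{s=0}$ and $f_t(\theta)=f(a_tu(\theta)\Gamma_N)$. Then $\partial f_t/\partial\theta_{il}=e^{\chi(t)}(\partial f)_t$. Integrating by parts on the period torus gives
\[
\Ex\big((\partial f)_t\,(\partial f)_{t'}\big)=-e^{\chi(t')-\chi(t)}\,\Ex\big(f_t\,(\partial^2f)_{t'}\big).
\]
The left side is symmetric in $t$ and $t'$, so it is $O_f(e^{-|\chi(t-t')|})$. By \eqref{eq:linear}, $\Ex\big(\nu_T^\theta(\partial f)^2\big)\ll_f1/T$. By Lemma \ref{lem:BC}, $\nu_T^\theta(\partial f)\to0$ for almost every $\theta$.

The set of all functions $\partial f$ is separable in the uniform norm, so a single null set serves for every $f$. Outside it, any limit point $\nu$ satisfies $\frac d{ds}\nu(f\circ u_s)=\nu(\partial(f\circ u_s))=0$ for all $f$ and $s$.
\end{proof}

\begin{lem}\label{lem:rigid}
A probability measure $\nu$ on $X_N$ invariant under $U$ and under $g_s=a_{st^*}$, $s\in\R$, equals $\mu_N$.
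\end{lem}

\begin{proof}
Let $f\in C_c(X_N)$ and $\delta>0$. Let $P\subset G$ be the group of block lower triangular matrices for the splitting $\R^m\times\R^n$. For $s\ge0$, conjugation by $g_s$ fixes the diagonal blocks of $h\in P$ and shrinks the remaining block. So there is an absolutely continuous probability measure $\sigma$ on $P$, supported near the identity, such that
\[
|f(g_shg_{-s}x)-f(x)|\le\delta\qquad(s\ge0,\ x\in X_N,\ h\in\operatorname{supp}\sigma).
\]
Since $\nu$ is $g_s$-invariant, it follows that
\begin{equation}\label{eq:thick}
|(\sigma*\nu)(f\circ g_s)-\nu(f)|\le\delta\qquad(s\ge0).
\end{equation}
Let $\sigma'$ be an absolutely continuous probability measure on $U$. Multiplication $P\times U\to G$ is a diffeomorphism onto an open set, so $\sigma*\sigma'$ is absolutely continuous on $G$. Therefore $\sigma*\nu=\sigma*\sigma'*\nu$ is absolutely continuous with respect to $\mu_N$. By the theorems of Moore and Birkhoff and bounded convergence, the average of $(\sigma*\nu)(f\circ g_s)$ over $0\le s\le L$ tends to $\mu_N(f)$ as $L\to\infty$. Now \eqref{eq:thick} gives $|\mu_N(f)-\nu(f)|\le\delta$.
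\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $\cG$ be the set of $\theta$ satisfying Proposition \ref{prop:box} for all rational $R$ and Lemma \ref{lem:inv} for all $N$. It has full measure. For $\theta\in\cG$ and rational $R$,
\[
\limsup_{T\to\infty}\nu_T^\theta(\{S_R\ge1\})\le(2R)^d .
\]
The set $\{S_R=0\}$ is relatively compact in $X$ by Mahler's criterion. Letting $R\to0$, we see that $\nu_T^\theta$ is tight as $T\to\infty$. Any limit point $\nu$ is invariant under every $a_t$, because $|J^T\triangle(J^T+t)|=o(|J^T|)$. By the two lemmas, the image of $\nu$ in each $X_N$ is $\mu_N$. Hence $\nu=\mu$.
\end{proof}

The set $\cG$ is fixed from now on.

\section{Marked lattices}\label{sec:marked}

Let
\[
Y=\{(x,w)\in X\times\R^d:\ w\text{ is a primitive vector of }\Lambda(x)\}.
\]
For a Borel function $\Phi\ge0$ on $Y$ put
\[
\hPhi(x)=\sum_{w}\Phi(x,w),\qquad \hmu(\Phi)=\mu(\hPhi).
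\]
This defines a $(G\times K)$-invariant Radon measure $\hmu$ on $Y$. By Siegel's theorem, its projection to $\R^d$ is $\zeta(d)^{-1}dw$. We call $\Phi\ge0$ \emph{admissible} if it is bounded, Borel, continuous $\hmu$-almost everywhere, and zero for $w$ outside a bounded set.

\begin{prop}\label{prop:marked}
Let $\theta\in\cG$, let $\Phi$ be admissible, and let $t_0\in\fa$. Then
\[
\int_{J^T+t_0}\hPhi(a_tx_\theta)\,dt=\big(\hmu(\Phi)+o(1)\big)\kappa T^D .
\]
\end{prop}

\begin{proof}
The function $\Phi\circ a_{t_0}$ is admissible and has the same integral as $\Phi$, so we may take $t_0=0$. Choose a constant $C$ and a rational $R$ with $\hPhi\le CS_R$.

Near any given point of $X$, only finitely many terms occur in the sum defining $\hPhi$. So $\hPhi$ is continuous at $x$ unless some $(x,w)$ is a discontinuity of $\Phi$, and such $x$ form a $\mu$-null set by the definition of $\hmu$. Likewise $S_R$ is continuous almost everywhere, since the boundary of the cube has volume zero.

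If $\psi\ge0$ is continuous $\mu$-almost everywhere, then Proposition \ref{prop:generic}, applied to the truncations of $\psi$, gives $\liminf\nu_T^\theta(\psi)\ge\mu(\psi)$. Take $\psi=\hPhi$ and $\psi=CS_R-\hPhi$. Since $\nu_T^\theta(S_R)\to(2R)^d=\mu(S_R)$, the two inequalities give $\nu_T^\theta(\hPhi)\to\mu(\hPhi)$.
\end{proof}

\subsection{Explicit formula for the measure}

Let $Y_j\subset Y$ be defined by $0<\Err(w)\le\e$ and $w_j\ne0$. On $Y_j$ put
\[
\Theta_j(x,w)=\big(g_w\Lambda(x),\ \Proj(w),\ \Err(w),\ \text{label of }w\big)\in\ZZ_j .
\]
For $x=x_\theta$ this agrees with the definition in the introduction. Let $\tau(w)\in\fa$ be the unique $t$ with $[a_tw]_i=1$ for all $i\le D$. Explicitly,
\begin{equation}\label{eq:tau}
\tau_i(w)=\begin{cases}-\log[w]_i,&i\le k,\\ \log[w]_i,&k<i\le D,\\ \log[w]_i-\log\Err(w),&i=k+r.\end{cases}
\end{equation}
Both maps are continuous on $Y_j$. The action of $a_t$ preserves $\Err$ and $\Proj$, so \eqref{eq:gw} gives $g_{a_tw}a_t=g_w$. Hence
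\begin{equation}\label{eq:equiv}
\Theta_j(a_tx,a_tw)=\Theta_j(x,w),\qquad\tau(a_tw)=\tau(w)-t .
\end{equation}

\begin{lem}\label{lem:measure}
The map $(\Theta_j,\tau)$ sends $\hmu|_{Y_j}$ to $\zeta(d)^{-1}\,\tmu^j\times dt$.
\end{lem}

\begin{proof}
The group $K$ preserves $\hmu$, fixes the pair $(\Lambda(x),w)$, and is transitive on labels. Averaging over $K$ shows that the joint distribution of this pair and the label is $\hmu_0\times m_{\hZp}$. Here $\hmu_0$ is a $G$-invariant Radon measure on the space of pairs $(\Lambda,w)$, on which $G$ acts transitively.

For $w\ne0$, let $m_w$ be the image of $m_{\E_d^j}$ under any $g\in G$ with $g\bfe_j=\pm w$. It does not depend on $g$, being the unique probability measure on the lattices with primitive vector $w$ that is invariant under the stabiliser of $w$. Thus $\int (m_w\times\delta_w)\,dw$ is another $G$-invariant Radon measure on pairs, and it must be proportional to $\hmu_0$. Projecting to $\R^d$, we find
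\[
\hmu_0=\zeta(d)^{-1}\int_{\R^d} (m_w\times\delta_w)\,dw .
\]
Since $g_ww=\pm\bfe_j$, the matrix $g_w$ carries $m_w$ to $m_{\E_d^j}$ for every $w$.

It remains to decompose $dw$. In polar coordinates, Lebesgue measure on the $i$-th block is $\mu^{(\Sph^{d_i})}\times d[w]_i$. With $\gamma=\Err(w)$, formula \eqref{eq:tau} gives $\prod_{i=1}^{k+r}d[w]_i=d\gamma\,d\tau_1\cdots d\tau_D$.
\end{proof}

The sets $\{w_j=0\}$ and $\{\Err(w)=\gamma\}$, for any $\gamma\ge0$, have volume zero. In particular the boundary of $Y_j$ in $Y$ is $\hmu$-null.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\theta\in\cG$. Let $\Omega_T$ be the finite set of vectors $v=(p+\theta q,q)$ coming from $\e$-approximates with $\|q\|\le e^T$. We may assume $F\ge0$. Let $\delta>0$.

\subsection*{Step 1: approximates with small error}

We first show that every $v\in\Omega_T$ is moved into a fixed bounded set by some $t\in J^T$. Put $C=\max\{1,\e,\eta_1^{m_1},\dots,\eta_k^{m_k}\}$. For $i>k$ take
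\[
t_i=\log\max\{1,[v]_i\}\in[0,d_iT].
\]
By \eqref{eq:approx}, the numbers $\log(C/[v]_i)$, $i\le k$, lie in $[0,\infty]$ and have sum at least $\sum_{i>k}t_i$. So we can choose $t_i\in[0,\log(C/[v]_i)]$ for $i\le k$ with $\sum_{i\le k}t_i=\sum_{i>k}t_i$. Then $t\in J^T$, and $[a_tv]_i\le C$ for all $i$.

Consequently there is $R$, independent of $v$, $T$ and $\delta$, such that $a_{t'}v\in[-R,R]^d$ for all $t'\in t+J^1$. The set $t+J^1$ lies in $J^{T+1}$ and has measure $\kappa$. Let
\[
W_\delta=\{w\in[-R,R]^d:\ \Err(w)\le\delta\text{ or }w_j=0\}.
\]
Its boundary has volume zero, so $\Phi(x,w)=\one_{W_\delta}(w)$ is admissible. Each $v\in\Omega_T$ with $\Err(v)\le\delta$ or $v_j=0$ contributes at least $\kappa$ to $\int_{J^{T+1}}\hPhi(a_tx_\theta)\,dt$. By Proposition \ref{prop:marked},
\begin{equation}\label{eq:small}
\limsup_{T\to\infty}T^{-D}\,\#\{v\in\Omega_T:\Err(v)\le\delta\text{ or }v_j=0\}\le\vol(W_\delta)/\zeta(d).
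\end{equation}
The right side tends to $0$ with $\delta$. This already proves the claim about exceptional approximates.

\subsection*{Step 2: the remaining approximates}

Let $F_\delta$ equal $F$ where the error coordinate exceeds $\delta$, and $0$ elsewhere. Define $\Phi=F_\delta(\Theta_j)\,\one_{J^1}(\tau)$ on $Y_j$, and $\Phi=0$ off $Y_j$. By \eqref{eq:tau} and Lemma \ref{lem:measure}, $\Phi$ is admissible and
\[
\hmu(\Phi)=\kappa\,\tmu^j(F_\delta)/\zeta(d).
\]
By \eqref{eq:equiv}, for every Borel set $J\subset\fa$,
\begin{equation}\label{eq:unfold}
\int_J\hPhi(a_tx_\theta)\,dt=\sum_{v:\,(x_\theta,v)\in Y_j}F_\delta\big(\Theta_j(x_\theta,v)\big)\,\big|J\cap(\tau(v)-J^1)\big| .
\end{equation}

Only vectors with $\delta<\Err(v)\le\e$ contribute. For such $v$, by \eqref{eq:tau}, every $t\in\tau(v)-J^1$ satisfies
\[
t_i=-\log[v]_i+O_\delta(1)\quad(i\le k),\qquad t_i=\log[v]_i+O_\delta(1)\quad(i>k).
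\]
Put $J^\pm=J^{T\pm2L}\mp Lt^*$. If $L$ is large enough, independently of $v$ and $T$, the following two statements hold.
\begin{itemize}
\item If $\tau(v)-J^1$ meets $J^-$, then $v\in\Omega_T$. Indeed, points of $J^-$ have $t_i\ge Lt_i^*$ for all $i$ and $t_i\le d_i(T-L)$ for $i>k$. Hence $\|v^{(i)}\|\le\eta_i$ for $i\le k$, and $1\le\|v^{(i)}\|\le e^T$ for $i>k$. Together with $\Err(v)\le\e$ this gives \eqref{eq:approx}.
\item If $v\in\Omega_T$, then $\tau(v)-J^1\subset J^+$. Indeed, for $i>k$ the block $v^{(i)}$ is a non-zero integer vector of norm at most $e^T$, and for $i\le k$ its norm is at most $\eta_i$. So every $t\in\tau(v)-J^1$ has $t_i\ge-O_\delta(1)$ for all $i$, and $t_i\le d_iT+O_\delta(1)$ for $i>k$.
\end{itemize}
Therefore \eqref{eq:unfold} gives
\[
\int_{J^-}\hPhi(a_tx_\theta)\,dt\ \le\ \kappa\sum_{v\in\Omega_T}F_\delta\big(\Theta_j(x_\theta,v)\big)\ \le\ \int_{J^+}\hPhi(a_tx_\theta)\,dt .
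\]
By Proposition \ref{prop:marked}, both integrals equal $(\hmu(\Phi)+o(1))\kappa T^D$. This is \eqref{eq:main} for $F_\delta$. Letting $\delta\to0$ and using \eqref{eq:small}, we obtain \eqref{eq:main} for $F$. The assertion about $A$ follows by taking $F$ to be the indicator functions of the interior and of the closure of $A$. \qed

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Let $F\ge0$ be bounded and continuous, and put $T=\log\|q_l\|$. However ties are broken, the first $l$ approximates include all of $\Omega_{T-1}$ and are contained in $\Omega_T$. Apply Theorem \ref{thm:main} to $F$ and to the constant function $1$, and divide.
\end{proof}

\section{Consecutive approximates: proof of Theorem \ref{thm:visits}}\label{sec:visits}

Now $k=r=1$. We identify $\fa$ with $\R$, so that $J^T=[0,nT]$ and $\tau(w)=-m\log\|w^{(1)}\|$. Let $\cA=\Theta_j^{-1}(A)\subset Y_j$ and $\cA_x=\{w:(x,w)\in\cA\}$. The set $\cA$ is $a_t$-invariant, and its boundary is $\hmu$-null by Lemma \ref{lem:measure}. The set $\cA_x$ never contains both $w$ and $-w$, and it has only finitely many elements with $\tau$ in a bounded interval.

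For $w\in\cA_x$, let $\tilde w$ be the $s$-th successor of $w$. That is, $\tilde w\in\cA_x$, $\tau(\tilde w)\ge\tau(w)$, and exactly $s$ elements of $\cA_x$ have $\tau$ in $(\tau(w),\tau(\tilde w)]$. Put
\[
\Psi(x,w)=\|\tilde w^{(2)}\|^{n/m}\,w^{(1)},
\]
with $\Psi=0$ if $\tilde w$ does not exist or is not unique. The function $\Psi$ on $\cA$ is Borel and $a_t$-invariant.

For $\mu$-almost every $x$ the following hold.
\begin{enumerate}
\item No $(x,w)$ lies in $\partial\cA$.
\item $\|w^{(1)}\|\neq\|w'^{(1)}\|$ for all linearly independent $w,w'\in\Lambda(x)$. Indeed, the top $m$ rows of a Haar distributed $g\in G$ have an absolutely continuous distribution.
\item If $\cA_x\ne\emptyset$, then $\tau$ is unbounded above on $\cA_x$. This is Poincar\'e recurrence for the sets $\{x:\tau(\cA_x)\text{ meets }[i,i+1]\}$, $i\in\Z$.
\end{enumerate}
For such $x$ and $w\in\cA_x$, the successor $\tilde w$ exists and is unique. Under a small perturbation of $x$, only finitely many lattice vectors can enter the bounded region $\{\Err\le\e,\ \tau(w)-1\le\tau\le\tau(\tilde w)+1\}$. By (1) and (2), their membership in $\cA$ and the order of those in $\cA$ do not change. So $\Psi$ is continuous at $(x,w)$.

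Thus for bounded continuous $f\ge0$ on $\R^m$, the function $\Phi_f=f(\Psi)\,\one_{\cA}\,\one_{[0,1]}(\tau)$ is admissible. Unfold as in \eqref{eq:unfold}, with $J=[0,T-1]$ and with $J=[-1,T]$. For $\theta\in\cG$, Proposition \ref{prop:marked} gives
\begin{equation}\label{eq:visits}
\frac1T\sum_{v\in\cA_{x_\theta},\ 0\le\tau(v)\le T}f\big(\Psi(x_\theta,v)\big)\longrightarrow\hmu(\Phi_f).
\end{equation}
For $f=1$ the limit is $\tmu^j(A)/\zeta(d)>0$. So $f\mapsto\hmu(\Phi_f)/\hmu(\Phi_1)$ is a probability measure, which we take as $\nu^{A,s}$.

Every element of $\cA_{x_\theta}$ with $\tau$ large satisfies \eqref{eq:approx}. Hence the vectors in \eqref{eq:visits} are, with finitely many exceptions, the approximates listed in the theorem. It remains to see that for almost every $\theta$ there are no ties when $\tau$ is large. Suppose that $\|p+\theta q\|=\|p'+\theta q'\|$ is small, where $q,q'\ne0$ and $(p',q')\ne\pm(p,q)$.
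\begin{itemize}
\item If $q'=\pm q$, then $p'\mp p$ is a non-zero integer vector of small norm, which is impossible.
\item If $q,q'$ are linearly independent, the equality confines $\theta$ to a null set by Fubini's theorem.
\item Otherwise we may assume $q'=\lambda q$ with $|\lambda|>1$. Then $\xi=\theta q$ solves $\|\xi+p\|=|\lambda|\,\|\xi+p'/\lambda\|$. This equation has at most one solution on each ray from $-p'/\lambda$, so again $\theta$ lies in a null set.
\end{itemize}
For almost every $\theta$ we therefore have $\Psi(x_\theta,(p_l+\theta q_l,q_l))=\|q_{l+s}\|^{n/m}(p_l+\theta q_l)$ for all large $l$. Dividing \eqref{eq:visits} by its case $f=1$ completes the proof. \qed

\appendix

\section{The volume of \texorpdfstring{$J^T$}{JT}}\label{app}

On $\fa$ we have $dt=dt_2\cdots dt_{k+r}$. Fix $s_l=t_{k+l}$ for $1\le l\le r$. Then $(t_2,\dots,t_k)$ ranges over a simplex of volume $(s_1+\dots+s_r)^{k-1}/(k-1)!$. Thus
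\[
|J^T|=\int_0^{n_1T}\!\!\cdots\int_0^{n_rT}\frac{(s_1+\dots+s_r)^{k-1}}{(k-1)!}\,ds_r\cdots ds_1 .
\]
This is the $r$-fold difference of $s^D/D!$ at $s=0$ with steps $n_1T,\dots,n_rT$, which is $\kappa T^D$.

\end{document}
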